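# Global and Optimum Control of Multi-wing Lorenz-like Chaotic Systems with the Least Actuator Amplitude

Claude

*Autonomous unpublished manuscript*

*Abstract*—PID controllers for multi-wing chaotic attractors have been tuned by simulation, tested on a few initial states and allowed an unlimited control signal. This paper proves that a bounded control, which senses and drives only the second state, regulates the multi-wing Lu, Chen and Rucklidge systems from every initial state. The required amplitude is explicit, and it is the least possible for all sufficiently large set-points. For the Lu system with a unit step, a relay succeeds from every state when its amplitude is at least 803/3. Below this level no control succeeds from any state. Above it the relay settles in finite time, and a saturated PID controller with fixed gains is globally asymptotically stable. For initial states in the unit cube, the relay minimizes the Integral of Time multiplied Absolute Error (ITAE) among all inputs of the same amplitude, and the PID cost approaches this minimum.

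## I. Introduction

A chaotic system is deterministic, yet its trajectories depend sensitively on where they start. A controller that works in a few simulations may therefore fail from other initial states. Multi-wing attractors [1] are a demanding case, since they have many equilibria and their vector fields are discontinuous and grow quadratically. The classical methods of Ott, Grebogi and Yorke [2] and of Pyragas [3] stabilize a selected orbit locally. They give no guarantee far from that orbit, where a real actuator saturates.

Acharya, Das and Pan [4] tuned PID controllers for the multi-wing Lu, Rucklidge and Sprott-1 systems by minimizing the ITAE with a genetic algorithm (GA). Their later study [5] added the Chen system. Both works rest on simulation, and neither proves stability or optimality. Rigorous global PID theory has since advanced from sufficient conditions [6] to exact gain regions [7], for continuously differentiable second-order plants with unlimited input. Bang-bang control was applied to the smooth Lorenz system in [8], [9]. For saturated actuators, conditional integrators give regional and semiglobal regulation [10], and funnel control needs a feasibility condition that involves the initial data [11]. The saturating PI theory of [12] assumes a stable plant with an increasing steady-state map. None of these results gives a finite amplitude that controls a multi-wing system from all initial states. The present paper finds such an amplitude and shows when it is the least possible.

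Section II describes the systems and controllers. Section III states the results and proves the lower limits and the optimality of the relay. Section IV proves convergence from arbitrary initial conditions, and Section V concludes.

## II. Basics of the Controlled Multi-wing Systems

### A. The Multi-segment Nonlinearity

The wings are generated by the even function [1]

$$f(\xi)=F_0\xi^2-\sum_{i=1}^N F_i\left[1+0.5\,\mathrm{sgn}(\xi-E_i)-0.5\,\mathrm{sgn}(\xi+E_i)\right],\tag{1}$$

where $F_0,F_i,E_i>0$. The points $\pm E_i$ are called *thresholds*. The set-point is $r$ and the error is $e=r-y$, as in [5]. An input is *admissible* if it is measurable and $|u|\le M$, where $M>0$.

At a threshold, $f$ may take any value between its one-sided limits. Likewise a relay may take any value in $[-M,M]$ when $e=0$. Solutions are absolutely continuous solutions of the resulting differential inclusion, so all Filippov solutions are covered. Differential relations hold almost everywhere, and uniqueness is not assumed. A solution is called *complete* if it is defined and bounded on the whole time axis.

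Two standard facts are used [13, §7]. Solutions exist and can be continued while they remain bounded. Also, a uniformly bounded sequence of solutions has a subsequence converging locally uniformly to a solution. This *compactness property* remains true if the $n$-th solution obeys the relay law only for $|e|\ge\varepsilon_n$, with $\varepsilon_n\to0$, and has an admissible input elsewhere.

A signal $\chi$ is a *lag* of $h$ if $\dot\chi=\ell(h-\chi)$ for some rate $\ell>0$. A lag that is bounded on the whole time axis is a weighted average of the past values of $h$.

### B. Multi-wing Lu and Chen Systems

These systems are

$$\dot x=a(y-x),\qquad \dot y=dx+cy-xz/P+u,\qquad \dot z=f(x)-bz.\tag{2}$$

The standard settings [4], [5] have $b=3$, $P=0.05$, $F_0=100$ and $E_i=0.3,\,0.45,\,0.6,\,0.75$, together with:

- Lu: $a=36$, $c=20$, $d=0$ and $F_i=10,\,12,\,16.67,\,18.18$.
- Chen: $a=35$, $c=28$, $d=-7$ and $F_i=12,\,12,\,16.67,\,18.75$.

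Put $\xi=x$, $w=a(y-x)$, $q=a(z/P-c-d)$, $\lambda=a-c$ and $\varphi=a\,(f/(bP)-c-d)$. Then

$$\dot\xi=w,\qquad \dot w=-\lambda w-q\xi+au,\qquad \dot q=b(\varphi(\xi)-q),\qquad y=\xi+w/a.\tag{3}$$

### C. Multi-wing Rucklidge System

Equation (7) of [4] displays the Chen system under the Rucklidge heading, so the model is taken from [5]:

$$\dot x=-ax+ky-yz/P,\qquad \dot y=x+u,\qquad \dot z=f(y)-bz.\tag{4}$$

The standard settings are $a=2$, $k=7.7$, $b=1$, $P=0.5$, $F_0=4$, $F_i=9.23,\,12,\,18.18$ and $E_i=1.5,\,2.25,\,3$. Put $\xi=y$, $w=x$, $q=z/P-k$, $\lambda=a$ and $\varphi=f/(bP)-k$. Then

$$\dot\xi=w+u,\qquad \dot w=-\lambda w-q\xi,\qquad \dot q=b(\varphi(\xi)-q),\qquad y=\xi.\tag{5}$$

### D. Common Constants and Bounded Controllers

The general results allow any number of wings and any parameters with

$$a,b,P>0,\qquad \gamma:=2\lambda-b>0.$$

Changing the signs of $x,y,u,r$ preserves the problem, so $r\ge0$ is assumed throughout.

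Beyond the last threshold $\varphi(\xi)=\alpha\xi^2-\beta$ with $\alpha>0$, and everywhere $\varphi(\xi)\ge\alpha\xi^2-\beta$. Define

$$\mu=\max\{a^2,\,-\min\varphi\},\qquad \rho_0=\left[\frac1\alpha\max\Big\{\beta-\mu,\ \frac\mu2+\frac{9\mu^2}{16\gamma b}\Big\}\right]^{1/2},\qquad \Phi(r)=\max_{|\xi|\le r}\varphi(\xi).\tag{6}$$

It follows that

$$\varphi(\xi)+\mu\ge\max\{0,\ \alpha(\xi^2-\rho_0^2)\},\qquad\text{and}\qquad -\xi\varphi(\xi)\le\mu\rho_0\ \text{ for }\xi\ge0.\tag{7}$$

The second bound is immediate for $\xi\le\rho_0$. For $\xi>\rho_0$, the first bound and $2\alpha\rho_0^2\ge\mu$ give $-\xi\varphi\le\mu\xi-2\alpha\rho_0^2(\xi-\rho_0)\le\mu\rho_0$.

The error satisfies

$$\dot e=g-u,\qquad g=(q\xi-cw)/a\ \text{ for (3)},\qquad g=-w\ \text{ for (5)}.\tag{8}$$

If $r$ is not a threshold, there is exactly one equilibrium with $y=r$. It is held by the constant input $u_r=r\varphi(r)/a$.

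Two controllers are studied. The first is the relay

$$u=M\,\mathrm{sgn}\,e.\tag{9}$$

The second is the usual saturated PID with a filtered derivative and back-calculation anti-windup [14]:

$$u=\mathrm{sat}_M(K_pe+I+D),\quad T_i\dot I=u-I-D,\quad D=\frac{K_d}{\tau}(e-e_f),\quad \tau\dot e_f=e-e_f.\tag{10}$$

Here $\mathrm{sat}_M$ clips to $[-M,M]$, $K_p,T_i,\tau>0$ and $K_d\ge0$. When unsaturated, (10) is the linear PID with $K_i=K_p/T_i$.

## III. Optimum Control and Results

The performance index and the critical amplitude are

$$J=\int_0^\infty t\,|e(t)|\,dt,\qquad M_r=\frac1a\max\{\mu\rho_0,\ \mu r,\ r\Phi(r)\}.\tag{11}$$

**Theorem 1 (relay).** *Suppose that*

$$aM>\mu\max\{\rho_0,r\},\qquad aM\ge r\Phi(r).\tag{12}$$

*Then every solution of (2) or (4) under (9) is bounded and satisfies $y\to r$. If $M>M_r$, then $y=r$ after a finite time. If in addition $r$ is not a threshold, the whole state converges exponentially to the equilibrium.*

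**Theorem 2 (saturated PID).** *Let $M>M_r$, let $r$ not be a threshold, and fix $T_i,\tau,K_d$. There is $K^*$ such that, for every $K_p\ge K^*$, the equilibrium with $y=r$ of (2) or (4) under (10) is globally asymptotically stable and locally exponentially stable.*

**Theorem 3 (lower limits).**

*(a) If $r$ is not a threshold and $M<|u_r|$, then no admissible input gives $y\to r$ or $J<\infty$, whatever the initial state.*

*(b) If $aM\le\xi\varphi(\xi)$ for some $\xi<r$, then the loops closed by (9) and by (10) have an equilibrium with $y\ne r$, whatever the gains.*

**Theorem 4 (ITAE optimum).** *Take the standard settings, $r=1$, an amplitude satisfying (12), and $(x_0,y_0,z_0)\in[0,1]^3$. At every instant, the relay gives the smallest $|e(t)|$ among all admissible inputs. It therefore minimizes $J$, and*

$$J_{\min}\le\frac{(1-y_0)^3T^2}{6},\qquad T=\frac1{M-32}\ \text{ (Lu, Chen)},\qquad T=\frac1M\ \text{ (Rucklidge)}.\tag{13}$$

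*If $M>M_1$, the cost of (10), from any fixed controller state, tends to $J_{\min}$ as $K_p\to\infty$.*

Table I evaluates the constants, using the one-sided values of $f$ at the thresholds. The last row comes from finite-horizon simulations whose settings are not reproduced here, so that comparison is only indicative. The optimality in Theorem 4 does not depend on it.

TABLE I. CRITICAL AMPLITUDES AND OPTIMUM COSTS FOR THE UNIT STEP

| | Lu | Chen | Rucklidge |
|---|---|---|---|
| $\min f$ | −2.67 | −4.67 | −3.41 |
| Highest local peak of $f$ | 17.58 | 15.58 | 14.77 |
| $f(1)$ | 43.15 | 40.58 | 4 |
| $\gamma$ | 29 | 11 | 3 |
| $\alpha$ | 24000 | 70000/3 | 8 |
| $\beta$ | 14364 | 43799/3 | 86.52 |
| $\mu$ | 1360.8 | 5474/3 | 14.52 |
| $\rho_0$ | ≈ 0.736 | ≈ 1.572 | 3 |
| Relay gives $y\to1$ for all solutions if and only if | $M\ge803/3$ | $M\ge3743/15$ | $M>21.78$ |
| Upper bound on $J_{\min}$ for all such $M$ | $3.1\times10^{-6}$ | $3.6\times10^{-6}$ | $3.6\times10^{-4}$ |
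| Reported GA cost [4], [5] | 244.99 | 307.71 | 1.16 |

### A. Exactness of the Amplitude

*Proof of Theorem 3.* (a) By Lemma 1 below, the state is bounded. Hence $e$ is Lipschitz, and $J<\infty$ implies $y\to r$. If $y\to r$, the lag equations in (3) or (5) give $\xi\to r$, $q\to\varphi(r)$ and $g\to u_r$. Since $\int_t^{t+1}(g-u)=e(t+1)-e(t)\to0$, it follows that $|u_r|\le M$.

(b) The graph of $\xi\varphi(\xi)$, with its jumps filled in, is a connected curve that tends to $-\infty$ as $\xi\to-\infty$. So $\xi_0q_0=aM$ for some $\xi_0<r$ and some value $q_0$ of $\varphi(\xi_0)$. Take $w=0$ in (3) or $w=-M$ in (5). This is an equilibrium with $u=M$ and $y=\xi_0$. It satisfies (9), and it satisfies (10) with $I=M$ and $e_f=e$. ∎

For all sufficiently large $r$, one has $\Phi(r)=\varphi(r)$ and $r\varphi(r)>\mu\max\{\rho_0,r\}$. Condition (12) then reads $M\ge u_r$. By Theorems 1 and 3(a), **if any admissible input attains such a set-point from one state, the relay attains it from all states.** By Table I, this applies to $r\ge0.87$ for Lu, $r\ge0.88$ for Chen and $r\ge3.69$ for Rucklidge. At $r=1$, the holding inputs for Lu and Chen are $43.15/0.15-20=803/3$ and $40.58/0.15-21=3743/15$.

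For the Rucklidge system with $0\le r\le2.8$, one has $\Phi(r)\le14.34$, so $M_r=\mu\rho_0/a=21.78$. At $\xi=-3$, the function $\xi\varphi(\xi)/a$ takes the value $21.78$. By Theorem 3(b), this level is exact for the controllers (9) and (10).

### B. Optimum Control of the Lu and Chen Systems

This subsection and the next prove the relay part of Theorem 4. The PID limit is proved in Section IV-E.

*Bounds.* Here $M>249$, so $T<1/200$ and $MT<1.15$. Consider any admissible input on $[0,T]$, and allow $y_0\in[0,1.1]$. In the box $|x|\le2$, $|y|\le4$, $|z|\le3$, one has $|\dot y|\le M+246\le2.4/T$ and $|f|\le400$. Integration gives

$$-2.4\,t/T\le y\le3.5,\qquad -0.22<x<1.7,\qquad |z|<3.$$

The box is therefore not left. For $u=M$, one has $\dot y\ge cy+M-134$, so $y\ge0$ and $x\ge0$.

*Relay response.* While $y<1$, one has $u=M$, $x\in[0,1]$ and $z\le1+44T<1.22$. Hence $\dot y\ge M-32=1/T$, and $y$ reaches 1 by time $(1-y_0)T$. In this phase $\ddot x=a(\dot y-\dot x)>0$. The side of a threshold on which $x$ lies just after any instant is thus determined by the current state, so the solution is unique.

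Once $y=1$, the bounds $x\in[0,1]$ and $-1.6<z<f(1)/3$ persist for as long as $y$ stays there. They give

$$-60\le g=20xz-dx-c<u_1\le M.$$

By (8), the error remains zero. Thus $0\le e(t)\le\max\{0,\,1-y_0-t/T\}$, which gives the bound (13).

*Comparison.* Let a tilde mark any admissible response. Let a hat mark a response to $u=M$ from $(x_0,y_0+\eta,z_0)$, with $0<\eta\le0.1$. Write $\Delta$ for hat minus tilde. Suppose $\Delta y$ first vanishes at $t_0\le T$, and let $Y>0$ be its maximum on $[0,t_0]$.

On $(0,t_0]$ one has $0<\Delta x\le36Yt$. Since $-E_1<\tilde x<\hat x$, every jump of $f$ between these points is downward. So $\Delta f\le400\Delta x$, and $\Delta z\le7200Yt^2\le36Yt$. Consequently

$$\Delta\dot y\ge c\,\Delta y+(d-20\tilde z)\Delta x-20\hat x\,\Delta z\ge-(67+40)\,36\,Yt.$$

Integrating from the time of the maximum gives $\Delta y(t_0)\ge Y(1-1926T^2)>0$, a contradiction. Hence $\tilde y<\hat y$ on $[0,T]$.

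Let $\eta\to0$. By compactness and uniqueness, $\tilde y\le y\le1$ until the relay response $y$ reaches 1. After that the relay error is zero. This proves optimality at every instant. ∎

### C. Optimum Control of the Rucklidge System

Now $T<1/21$. In the box $|x|\le3$, $|y|\le2.5$, $|z|\le3$, one has $|\dot x|<41$, $|\dot y|\le M+3$ and $|f|\le25$. For $y_0\in[0,1.1]$, the box is therefore not left on $[0,T]$, and $y>-1.15>-E_1$. For $u=M$, the output increases.

Under the relay, $0\le z\le1+4T$ while $y<1$. Hence $x\ge0$ and $\dot y\ge M$. No threshold is met, so the solution is unique. Once $y=1$, the bounds $0\le z\le4$ and $|x|\le3.85<M$ persist, and the error remains zero. This gives the bound (13).

In the comparison argument, $\Delta f\le20Y$, so $\Delta z\le20Yt\le Y$. Therefore

$$\Delta\dot x=-2\Delta x+(7.7-2\tilde z)\Delta y-2\hat y\,\Delta z\ge-2\Delta x-5Y.$$

It follows that $\Delta\dot y\ge\Delta x\ge-5Yt$ and $\Delta y(t_0)\ge Y(1-2.5T^2)>0$. The proof ends as before. ∎

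### D. The Sprott-1 System

The remaining system of [4] is $\dot x=yz$, $\dot y=x-y+u$, $\dot z=1-f(x)$. Theorems 1 and 2 cannot be extended to it. For every $M$ and every $r>0$,

$$x=-M,\qquad y=0,\qquad z=z_0+(1-f(M))t,\qquad u=M$$

is a solution under (9). It is also a solution under (10), with $I=M$ and $e_f=r$.

## IV. Robustness of the Control Schemes for Arbitrary Initial Conditions

The proof first shows that all motions are bounded. It then shows that every complete relay solution has $y\equiv r$. The functions used below build on the classical Sonin–Pólya function $\xi^2+\dot\xi^2/q$ for an oscillator with variable stiffness [15, §7.31]. The added terms handle negative stiffness and the switching input.

### A. Boundedness under Every Admissible Input

**Lemma 1.** *For all admissible inputs, the solutions of (3) and (5) exist for all $t\ge0$. They enter and remain in a ball that depends only on the plant and on $M$. The entry time and the transient bound are uniform over bounded sets of initial states.*

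*Proof.* Both systems have the form $\dot\xi=w+h_1$, $\dot w=-\lambda w-q\xi+h_2$, with $h_1,h_2$ bounded. Choose $n\ge n_0:=\max\{\mu,\beta\}+2$ so that $p=q+n\ge1$ initially. Put $\psi=\varphi+n\ge\max\{2,\alpha\xi^2\}$. Since $\dot p=b(\psi-p)$, the bound $p\ge1$ persists.

Let $\varepsilon=\gamma/4$, $\zeta=w+\varepsilon\xi$ and $L=\xi^2+(\xi^2+\zeta^2)/p$. With $n_1=n+1+\varepsilon(\lambda-\varepsilon)$, differentiation gives

$$\dot L=-2\varepsilon\xi^2+2\xi h_1+\frac{-2\varepsilon\zeta^2+(b-2\varepsilon)\xi^2+2n_1\xi\zeta+2\xi h_1+2\zeta(h_2+\varepsilon h_1)}{p}-\frac{b\psi(\xi^2+\zeta^2)}{p^2}.$$

By Young's inequality and $p\ge1$,

$$\dot L\le-\varepsilon L+C+C\frac{\xi^2}{p}-b\alpha\frac{\xi^4}{p^2}\le-\varepsilon L+C',$$

where $C,C'$ depend only on the plant, $M$ and $n$. This bounds $\xi$, then the lag $q$, and then $\zeta$.

After a time depending only on $q(0)$, one has $q+n_0\ge1$. Repeating the estimate with $n=n_0$ gives ultimate bounds that do not depend on the initial state. ∎

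### B. An Amplitude Function

Assume (12) and put $\rho=aM/\mu$, so that $\rho>\max\{\rho_0,r\}$. For $A>0$, let $m=\min\{A,\rho\}$ and $s=A-m$. Define a $C^1$ function on $[-A,A]$ by

$$S(\xi)=\begin{cases}-\mu s^2,&\xi\le m,\\ -\mu s^2(1-3\theta^2+2\theta^3),\quad\theta=(\xi-\rho)/s,&m<\xi\le A.\end{cases}$$

The second piece is present only when $A>\rho$. In both cases $S(A)=0$. Set

$$V(\xi,v,q)=v^2-q(A^2-\xi^2)-2aM(A-\xi)+S(\xi).\tag{14}$$

Then $V(A,0,q)=0$. Equivalently,

$$V=v^2-(q+\mu)(A^2-\xi^2)-Q(\xi),\qquad Q(\xi)=\mu\left[(\rho-\xi)^2-(A-\rho)^2\right]-S(\xi).\tag{15}$$

For $\xi\le m$,

$$Q(\xi)=\mu\left[(\rho-\xi)^2-(\rho-m)^2\right]\ge\mu(m-\xi)^2.\tag{16}$$

**Lemma 2.** *There is $\kappa>0$ with the following property. On any time interval where $|\xi|\le A$, $\dot\xi=v$, $\dot v=-\lambda v-q\xi+au$ and $\dot q=b(\varphi(\xi)-q)$,*

$$\dot V+bV\le-\kappa v^2+2a(u+M)v.\tag{17}$$

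*Proof.* Differentiating (14) gives

$$\dot V+bV=-\gamma v^2+S'v-bH+2a(u+M)v,\qquad H=(\varphi+\mu)(A^2-\xi^2)+Q.$$

For $\xi\le m$, one has $S'=0$, and $H\ge0$ by (7) and (16).

For $\xi>m$, one has $Q=-2\mu s^2\theta^2(1-\theta)$. By (7),

$$(\varphi+\mu)(A^2-\xi^2)\ge\alpha(\xi^2-\rho^2)(A^2-\xi^2)\ge4\alpha\rho^2s^2\theta(1-\theta).$$

Hence $H\ge(4\alpha\rho^2-2\mu)s^2\theta(1-\theta)$. Also

$$S'^2=36\mu^2s^2\theta^2(1-\theta)^2\le9\mu^2s^2\theta(1-\theta)\le4\gamma_1bH,\qquad \gamma_1=\frac{9\mu^2}{4b(4\alpha\rho^2-2\mu)}.$$

By (6) and $\rho>\rho_0$, one has $0<\gamma_1<\gamma$. In both regions $S'v\le\gamma_1v^2+bH$, so (17) holds with $\kappa=\gamma-\gamma_1$. ∎

### C. Exclusion of the Outer Wings

**Lemma 3.** *Under (12), every complete solution of the relay loop satisfies $|\xi|\le r$.*

*Proof.* Suppose $A=\sup|\xi|>r$. Passing to a limit of time translates, assume that $|\xi(0)|=A$ and $|\xi|\le A$ at all times. Then $m>r$. Since $q$ is a bounded lag of $\varphi(\xi)$, also $q\ge-\mu$.

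The solution cannot have $\xi\equiv\pm A$ on $(-\infty,0]$. Indeed, this would force $u=\mp M$ and a constant $q$ with $-qA=aM>\mu\rho_0$. That constant would be a value of $\varphi(A)$, contrary to (7).

*Lu and Chen systems.* Only one property of the relay is needed here: $u=-M\,\mathrm{sgn}\,y$ for $|y|>r$. It is preserved when $\xi,w,u$ change sign, so assume $\xi(0)=A$. With $v=w$, this gives $v(0)=0$, $y(0)=A$ and $V=0$ at $t=0$.

Let $Z=\{t\le0:\ \xi(t)\le y(t)\le r\}$. This set is closed and does not contain 0. Outside $Z$, either $y>r$ and $u=-M$, or $y<\xi$ and $v<0$. In both cases $(u+M)v\le0$, so

$$\frac{d}{dt}\big(\exp(bt)\,V\big)\le-\kappa\exp(bt)\,v^2.\tag{18}$$

If $Z$ is empty, integrate (18) over $(-\infty,0]$. Since $V$ is bounded and vanishes at $t=0$, this gives $v\equiv0$, which was excluded above.

Otherwise let $t_1=\max Z$. At $t_1$ one has $0\le v\le a(r-\xi)$. By (15), (16), $\mu\ge a^2$ and $m>r$,

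$$V\le a^2(r-\xi)^2-\mu(m-\xi)^2<0.$$

Then (18) gives $V<0$ at $t=0$, a contradiction.

*Rucklidge system.* Away from $\xi=r$ the input is locally constant, and $v=w+u$ satisfies the equation in Lemma 2. Define

$$U=\begin{cases}V(\xi,\ w-M,\ q),&\xi>r,\\ V(-\xi,\ -w-M,\ q),&\xi<r.\end{cases}$$

Apply Lemma 2 directly in the first region, and after a change of signs in the second. It shows that $U$ satisfies (18) in both. Also $U=0$ at $t=0$, for either sign of $\xi(0)$.

Let $t_1<0$ be the last time at which $\xi=r$ and $|w|\le M$, with $t_1=-\infty$ if there is none. On $(t_1,0]$, every contact with $\xi=r$ has $|w|>M$, so it is a strict crossing in the direction of $w$. Successive crossings have opposite signs of $w$. Since $w$ is Lipschitz, they are separated by at least a fixed positive time.

By (16), $Q(-r)-Q(r)=4aMr$. The jump of $U$ at a crossing is therefore

$$-4M(w-ar)\quad\text{(upward, }w>M),\qquad\quad 4M(w-ar)\quad\text{(downward, }w<-M).$$

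Both are negative, because $aM>\mu r\ge a^2r$. Thus $\exp(bt)U$ decreases on $(t_1,0]$ at least as fast as (18) requires.

If $t_1=-\infty$, this gives $v=0$ almost everywhere, which was excluded. If $t_1$ is finite, the solution leaves $\xi=r$ at $t_1$. Since $|w|\le M$ there, it can leave upward only with $w=M$, and downward only with $w=-M$. In either case $v(t_1^+)=0$. Hence $U(t_1^+)\le-Q(\pm r)<0$, which contradicts $U=0$ at $t=0$. ∎

### D. Convergence under the Relay

**Lemma 4.** *Under (12), every complete solution of the relay loop satisfies $\xi\equiv y\equiv r$.*

*Proof.* By Lemma 3, $|\xi|\le r$, so $-\mu\le q\le\Phi(r)$. Then (12) gives $aM-q\xi\ge0$, with strict inequality when $\xi<r$.

Let $\bar v=w$ for (3) and $\bar v=w+M$ for (5). The equation

$$\dot{\bar v}=-\lambda\bar v+(aM-q\xi)\tag{19}$$

always holds for (5). For (3) it holds whenever $y<r$, and in particular whenever $\bar v<0$. A negative value of $\bar v$ would therefore grow exponentially in magnitude in backward time. Hence $\bar v\ge0$ on every complete solution.

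Suppose $\inf\xi<r$. Passing to a limit of translates, assume the infimum is attained at $t=0$. Then $y(0)=\xi(0)<r$, $u=M$ near $t=0$, and $\bar v(0)=\dot\xi(0)=0$. By (19), $\dot{\bar v}(0)>0$. So $\bar v<0$ just before $t=0$, a contradiction. Thus $\xi\equiv r$, and consequently $y\equiv r$. ∎

*Proof of Theorem 1.* By Lemma 1 and the compactness property, every limit point of a solution lies on a complete solution. Lemma 4 gives $y\to r$.

On a complete solution, $g$ equals $qr/a$ for (3) and is a lag of $qr/a$ for (5). Hence $|g|\le M_r$ there, and every solution has $\limsup|g|\le M_r$. If $M>M_r$, then (8) eventually gives $d|e|/dt\le-(M-M_r)/2$ whenever $e\ne0$. The error therefore reaches zero in finite time and stays there.

If $r$ is not a threshold, $\varphi$ is Lipschitz near $r$. The remaining equations are then a cascade of lags, which converges exponentially. ∎

### E. Convergence under the Saturated PID

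*Proof of Theorem 2.* Below, $C$ denotes constants independent of $K_p$ and of the initial state. By Lemma 1 and the lag equations in (10), all closed-loop solutions enter and remain in one ball $\mathcal B$. Neither $\mathcal B$ nor the bound on the entry time depends on $K_p$.

*Step 1: approach to the equilibrium.* Let $X$ consist of $e_f$ and the deviation of the plant state from its equilibrium. For each $\delta>0$ there is $n$ with the following property: if $K_p\ge n$ and a solution lies in $\mathcal B$ on $[t-n,\infty)$, then $|X(t)|<\delta$.

Otherwise there are solutions with $K_p\ge n$ that lie in $\mathcal B$ on $[-n,\infty)$ and have $|X(0)|\ge\delta$, for $n=1,2,\dots$. In $\mathcal B$, the controller gives $u=M\,\mathrm{sgn}\,e$ whenever $|e|\ge C/K_p$. A subsequence of the plant trajectories therefore converges to a complete relay solution, and $e_f$ converges to a bounded lag of its error. By Lemma 4 and the lag equations, the limit has $X\equiv0$. This contradicts $|X(0)|\ge\delta$.

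*Step 2: the saturation ends.* Let $\nu=(M-|u_r|)/3$, which is positive since $|u_r|\le M_r$. Choose $\delta$ so small that $|X|<\delta$ keeps $\xi$ away from the thresholds and gives

$$|g-u_r|+|D|\le\nu,\qquad |e|\le\nu/4.$$

Put $j=I-u_r$ and $\sigma=K_pe+j$. Then $u=\mathrm{sat}_M(u_r+\sigma+D)$ and $\dot\sigma=K_p(g-u)+\dot I$, with $|\dot I|\le C$.

If $\sigma\ge2\nu$, then $u\ge u_r+2\nu+D$, so $g-u\le-\nu$. The case $\sigma\le-2\nu$ is symmetric. For large $K_p$, it follows that $|\sigma|$ decreases at rate at least $K_p\nu/2$ while $|\sigma|\ge2\nu$. Also $|\sigma|\le K_p\nu/4+C\le K_p\nu/2$. After one more unit of time, $|\sigma|\le2\nu$ holds permanently and the controller is unsaturated. This occurs by a time $t_0$ that does not depend on $K_p$.

*Step 3: exponential decay.* Without saturation,

$$\dot\sigma=K_p\left(g-u_r-D+e/T_i-\sigma\right),\qquad T_i\,\frac{dj}{dt}=\sigma-j,\qquad K_pe=\sigma-j.\tag{20}$$

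Let $2\omega=\min\{a,b,1/\tau,1/T_i\}$ and $K_p\ge2\omega$. For any finite $t'>t_0$, write

$$\|h\|=\sup_{t_0\le t\le t'}\exp(\omega(t-t_0))\,|h(t)|.$$

A lag $\chi$ of $h$ with rate at least $2\omega$ satisfies $\|\chi\|\le|\chi(t_0)|+2\|h\|$.

In (3), $\xi-r$ is a lag of $-e$, and $w=-a(e+\xi-r)$. In (5), $\xi-r=-e$, and $w+u_r$ is a lag of $u_r-q\xi/a$. In both systems, $q-\varphi(r)$ is a lag of $\varphi(\xi)-\varphi(r)$, and $e_f$ is a lag of $e$. All the nonlinear terms are Lipschitz for $|X|<\delta$.

Let $N_0$ be the value of $|X|+|\sigma|+|j|$ at $t_0$. Applying the lag estimate along this cascade and then to (20) gives

$$\|X\|+\|\sigma\|+\|j\|\le C(N_0+\|e\|),\qquad K_p\|e\|\le C(N_0+\|e\|).$$

For $K_p\ge2C$, the term $\|e\|$ on the right can be absorbed. Since $t'$ is arbitrary, for all $t\ge t_0$,

$$K_p|e|+|X|+|\sigma|+|j|\le C N_0\exp(-\omega(t-t_0)).\tag{21}$$

This proves convergence from every initial state. The same estimate holds from time zero for as long as $|X|<\delta$ and $|\sigma|<2\nu$. Sufficiently small initial deviations therefore never leave this region, which proves local exponential stability. ∎

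*End of the proof of Theorem 4.* The quantity $N_0$ is bounded independently of $K_p$. By (21), the interval $[t_0,\infty)$ contributes $O(1/K_p)$ to $J$. On $[0,t_0]$, the compactness property shows that the PID output converges uniformly to the unique relay output of Section III. Hence $J\to J_{\min}$. ∎

## V. Conclusion

A bounded error feedback on the second state suppresses chaos in the multi-wing Lu, Chen and Rucklidge systems from every initial state. For the unit step, the critical amplitudes are 803/3, 3743/15 and 21.78. The first two are limits for every possible control, and the third is exact for the relay and the saturated PID. On the unit cube of initial states, the relay solves the ITAE problem over all admissible inputs, and the saturated PID approaches its cost.

The gain $K^*$ is independent of the initial state, but it comes from a compactness argument and is not explicit. Outside the ranges of set-points in Section III-A, amplitudes above $M_r$ are proved sufficient, but $M_r$ is not claimed to be the least. The Sprott-1 system cannot be regulated globally to a positive set-point by either controller.
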